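# Independent sets in the percolated hypercube for all $p\ge C\log d/d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the hard-core partition function, at bounded fugacity $\lambda$, of the hypercube after bond percolation with parameter $p$. For $\lambda=1$, Basu Roy Chowdhury, Ganguly and Winstein found the limit law of $Z$ for fixed $p\ge 2/3$, and later treated fixed $p>0.465$. We approximate $Z$ explicitly, up to a factor $1+o(1)$, whenever $\lambda p\ge C\log d/d$, and we derive limit laws in this range. For $\lambda=1$ they cover every fixed $p\in(0,1)$. The range is new even for $\mathbb EZ$ and for $p=1$, where the result confirms a conjecture of Galvin.

## 1. Introduction

Let $Q_d$ be the hypercube, with even and odd sides $\mathcal E,\mathcal O$ of size $n=2^{d-1}$. Form $Q_{d,p}$ by keeping each edge independently with probability $p$. Let $Z=\sum_I\lambda^{|I|}$, the sum being over the independent sets of $Q_{d,p}$.

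### 1.1 Previous results

*The random variable $Z$.* Take $\lambda=1$.

- Kronenberg and Spinka [KS] computed the moments of $Z$. They proved a central limit theorem when $p\to1$ and $1-p\ge 2^{-d/3+\omega(\log d)}$.
- Basu Roy Chowdhury, Ganguly and Winstein [BGW1] proved that the limit is Gaussian for fixed $p\in(2/3,1)$, and a sum of two log-normals at $p=2/3$.
- The best previous range is due to the same authors [BGW2]. For fixed $p>0.465$ they approximate $Z$ in probability up to a factor $1+o(1)$. For $0.465<p<2/3$ they deduce that $\log Z$ fluctuates as the maximum of two independent Gaussians. They leave smaller $p$ open.

*The mean, and the case $p=1$.* Asymptotics were obtained in [KoS, G, JP, KS, JMP]. The best previous range is $\lambda p\ge C(\log d)^{3/2}/\sqrt d$, due to Geisler, Kang, Sarantis and Wdowinski [GKSW]. For $p=1$ and $\lambda\ge C\log d/d$, Hadas and Peled [HP] proved long-range order and an upper bound on the free energy, but not sharp asymptotics.

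### 1.2 New results

Fix $\lambda_0\ge1$. The parameters $\lambda$ and $p$ may depend on $d$, subject to
$$0<\lambda\le\lambda_0,\qquad 0<p\le 1,\qquad \lambda p\ge C_0\frac{\log d}{d},\tag{1}$$
where $C_0=C_0(\lambda_0)$ is a sufficiently large constant. Put
$$q=1-p,\qquad b=\frac1{1+\lambda},\qquad \theta=\frac{\lambda}{1+\lambda},\qquad \kappa=p\theta .$$

For a subset $A$ of one side, let $N(A)$ and $N_p(A)$ be its neighbourhoods in $Q_d$ and $Q_{d,p}$. Define
$$w(A)=\lambda^{|A|}b^{|N_p(A)|},\qquad \bar w(A)=\mathbb E\,w(A),\qquad \phi_v=w(\{v\}),$$
$$a_r=\mathbb E\phi_v^r=\lambda^r(q+pb^r)^d,\qquad a=a_1=\lambda(1-\kappa)^d .$$

A nonempty subset of one side is *2-linked* if it is connected under the relation of being at distance 2 in $Q_d$. Set
$$\psi(S)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\log\sum_{A\subseteq U}w(A),\qquad 
\Psi_k^{\mathcal E}=\sum_{\substack{S\subseteq\mathcal E\text{ 2-linked}\\ |S|\le k}}\psi(S).$$
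For example,
$$\psi(\{v\})=\log(1+\phi_v),\qquad \psi(\{u,v\})=\log\frac{1+\phi_u+\phi_v+w(\{u,v\})}{(1+\phi_u)(1+\phi_v)} .$$
Define $\Psi_k^{\mathcal O}$ in the same way. Let $\bar\Psi_k$ be the deterministic quantity obtained by using $\bar w$ in place of $w$.

**Theorem 1 (sharp approximation).** *Fix $K\ge1$. If $d\ge d_0(\lambda_0,K)$, (1) holds and $1\le k\le K/\kappa$, then*
$$\mathbb E\left|\log\frac{Z}{(1+\lambda)^n\big(e^{\Psi_k^{\mathcal E}}+e^{\Psi_k^{\mathcal O}}\big)}\right|\le n(d^8a)^{k+1},\qquad
\left|\log\frac{\mathbb EZ}{2(1+\lambda)^ne^{\bar\Psi_k}}\right|\le n(d^8a)^{k+1}.$$

Under (1) we have $d^8a\le e^{-\kappa d/2}$. So for $k_*=\lceil4/\kappa\rceil$,
$$n(d^8a)^{k_*+1}\le ae^{-d}.\tag{2}$$
Thus Theorem 1 determines $Z$ in probability, up to a factor $1+o(1)$, throughout (1).

For $\lambda=1$ and fixed $p$, any $k$ with $p>2-2^{k/(k+1)}$ suffices. In particular, the two terms displayed above suffice for all $p>2-2^{2/3}\approx0.413$. This settles the interval $(0.413,0.465]$ singled out in [BGW2].

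Taking $k=1$ gives, throughout (1),
$$\mathbb EZ=2(1+\lambda)^n\exp\big((1+o(1))\,n\lambda(1-\kappa)^d\big).$$
For $p=1$, Galvin conjectured that this formula holds for $\lambda=\tilde\Omega(1/d)$; see [G] and the introduction of [GKSW]. It fails for $\lambda=1$ and $p=o(1/d)$ [KS], so for this formula (1) is optimal up to the factor $\log d$.

To state the limit laws, let
$$x=\frac{pq\theta^2}{(1-\kappa)^2},\qquad \sigma^2=n(a_2-a^2)=na^2\big((1+x)^d-1\big),\qquad \rho_d=\frac{dx}{(1+x)^d-1},$$
$$J=-\log(q+pb^2)-\frac{2pb^2\log(1+\lambda)}{q+pb^2},\qquad \mu=\mathbb E\Psi^{\mathcal E}_{k_*},\qquad \widehat Z=\frac{Z}{2(1+\lambda)^ne^{\mu}} .$$

**Theorem 2 (limit laws).** *Assume (1), $ndq\to\infty$ and $\rho_d\to\rho$. Let $W_1,W_2$ be jointly Gaussian with mean $0$, variance $1$ and correlation $\rho$.*

*(a) If $\sigma\to\infty$, then $\sigma^{-1}\log\widehat Z\Rightarrow\max(W_1,W_2)$.*

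*(b) If $\sigma\to\sigma_0\in(0,\infty)$, then $\widehat Z\Rightarrow\frac12(e^{\sigma_0W_1}+e^{\sigma_0W_2})$.*

*(c) If $\sigma\to0$ and $\limsup J<\log2$, then $(\widehat Z-1)/\sigma\Rightarrow\frac12(W_1+W_2)$. The condition on $J$ always holds when $\lambda\le2$.*

*(d) If $\lambda$ and $p<1$ are fixed and $J>\log 2$, then $\sigma\to0$ and $(\widehat Z-1)/\sigma\to0$ in probability.*

The condition $ndq\to\infty$ cannot be dropped. Without it, along a subsequence, no edge is deleted with probability bounded away from zero.

For $\lambda=1$ we have $x=pq/(2-p)^2$, which gives the following.

**Corollary 3.** *Let $\lambda=1$, $p\ge C_0\log d/d$ and $qd\to\infty$. Then $\rho=0$ and $\sigma^2\sim\frac12(2-\frac32p)^d$. Conclusion (a), (b) or (c) holds according as $d(\frac23-p)$ tends to $+\infty$, to a real number $y$, or to $-\infty$. In the second case $\sigma_0^2=\frac12e^{3y/2}$.*

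Theorem 2 also reveals two further transitions.

- Fix $p<1$ and take $\lambda=y/\sqrt d$. Then (a) holds with $\rho=pqy^2/(e^{pqy^2}-1)$. For $\lambda=o(d^{-1/2})$ satisfying (1), we have $\rho=1$, so $\log Z$ is asymptotically Gaussian.
- The Gaussian limit can fail at large fugacity. For instance, $\lambda=9$ and $p=3/4$ give $J\approx1.22>\log2$. So the extension to all $\lambda>\sqrt2-1$ sketched in the October 2024 version of [BGW1] needs an extra hypothesis.

### 1.3 Method

The proof has two main steps.

Section 3 proves a container-type bound on the expected weight of 2-linked sets under (1). It adapts the ideas of sparse exposure and roughness from [HP] to a single 2-linked set. It combines them with the Hölder form of Kahn's entropy argument [K]. The polymer framework is that of [JP, KS].

Section 5 deals with the disorder. Vertices of small degree have weights of order $\lambda$, which obstructs the usual convergence criterion [KP] for the cluster expansion. We use instead the classical finite Möbius expansion, find an exact formula for its remainder, and bound that remainder with the four functions theorem. The bound is linear in the weights, so their expectations suffice.

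## 2. Preliminaries

Constants $c,C>0$ depend only on $\lambda_0$. We take $C_0$ large in terms of $\lambda_0$, and then $d$ large. By (1), a factor $e^{-c\kappa d}$ then absorbs each fixed power of $d$ that occurs below. Statements about $\mathcal E$ also hold for $\mathcal O$, by symmetry.

We have $\lambda,p,\theta\ge\kappa\ge1/d$ and $-\log(1-\kappa)\le(1+\lambda_0)\kappa$. Hence
$$e^{-(2+\lambda_0)\kappa d}\le a\le\lambda_0e^{-\kappa d}.\tag{3}$$

Write $d_A(u)=|N(u)\cap A|$, and let $e(A,B)$ count the edges of $Q_d$ between $A$ and $B$. For $A\subseteq\mathcal E$, independence gives
$$\bar w(A)=\lambda^{|A|}\prod_{u\in\mathcal O}h(d_A(u)),\qquad h(j)=b(1+\lambda q^j)=1-\theta(1-q^j),\tag{4}$$
with $0^0=1$. Both $f=w$ and $f=\bar w$ have the following properties.

- **(W1)** $f>0$, $f(\emptyset)=1$, and $f(A)$ is the product of $f$ over the 2-linked components of $A$.
- **(W2)** $f(A)f(B)\le f(A\cup B)f(A\cap B)$.

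For $w$, (W2) is the submodularity of $|N_p(\cdot)|$. For $\bar w$, it follows from (4) and $h(j)^2\le h(j-1)h(j+1)$.

We use these standard results.

- **Connected sets.** In a graph of maximum degree $\Delta$, at most $(e\Delta)^j$ connected sets of size $j+1$ contain a given vertex.
- **Finner's inequality [F].** Suppose each element of a finite set $P$ lies in exactly $d$ of the sets $P_u\subseteq P$. Then for functions $\tau_u\ge0$,
$$\sum_{A\subseteq P}\lambda^{|A|}\prod_u\tau_u(A\cap P_u)\le\prod_u\Big(\sum_{B\subseteq P_u}\lambda^{|B|}\tau_u(B)^d\Big)^{1/d}.$$
- **Four functions theorem [AD].** If a weight $\nu\ge0$ satisfies (W2), then $\nu(\mathcal A)\nu(\mathcal B)\le\nu(\mathcal A\vee\mathcal B)\nu(\mathcal A\wedge\mathcal B)$ for all set families $\mathcal A,\mathcal B$. Here $\vee$ and $\wedge$ denote the families of pairwise unions and intersections.
- **Efron–Stein inequality.** For a function $X$ of $Q_{d,p}$, $\operatorname{Var}X\le pq\sum_{uv}\mathbb E(\nabla_{uv}X)^2$. Here $\nabla_{uv}X$ is the difference between the values of $X$ with the edge $uv$ present and absent.
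- **Chen–Shao [CS, Theorem 2.7].** Suppose $N$ centred variables $X_i$ have a dependency graph of maximum degree $D$, and their sum has variance 1. For $2<r\le3$, the Kolmogorov distance from the sum to a standard Gaussian is at most $75D^{5(r-1)}N\max_i\mathbb E|X_i|^r$.
- **Von Bahr–Esseen [BE].** For independent centred $X_i$ and $1\le r\le2$, we have $\mathbb E|\sum X_i|^r\le2\sum\mathbb E|X_i|^r$.

## 3. The expected weight of polymers

A *polymer* is a 2-linked set $\gamma\subseteq\mathcal E$ with $|N(\gamma)|\le n/2$. The letter $\gamma$ always denotes a polymer. For $A\subseteq\mathcal E$, write $G=N(A)$ and $g=|G|$, and define the *roughness*
$$t=t(A)=\frac1{d^2}\sum_{v\in\mathcal E}d_G(v)\big(d-d_G(v)\big).$$

**Lemma 4.** *(i) $t\ge\frac2d\,g(1-g/n)$. In particular, $t\ge g/d$ if $g\le n/2$.*

*(ii) If $g\le n/2$ and $j$ is an integer with $1\le j\le\min(|A|,d/2)$, then $t\ge jd/4$.*

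*Proof.* Let $M$ be the adjacency matrix of $Q_d$ divided by $d$. The normalised characters, indexed by $\xi\subseteq[d]$, form an orthonormal eigenbasis with eigenvalues $1-2|\xi|/d$. Let $c_\xi$ be the coefficients of $1_G$ in this basis. Then $\sum c_\xi^2=g$, each $c_\xi^2\le g^2/2^d$, and
$$t=g-\|M1_G\|^2=\sum_\xi\big(1-(1-2|\xi|/d)^2\big)c_\xi^2 .$$
The indices $\emptyset$ and $[d]$ carry mass at most $g^2/n$. Every other multiplier is at least $4/d-4/d^2\ge2/d$. This proves (i).

If $g\ge d^3$, then (ii) follows from (i). Otherwise, by Hoeffding's inequality, the indices with $|1-2|\xi|/d|>1/2$ carry mass at most $2e^{-d/8}g^2\le g/3$. Hence $t\ge\frac34\cdot\frac23g=g/2$. Two vertices have at most two common neighbours, so $g\ge jd-j(j-1)\ge jd/2$. ∎

Put $R=\log(16(1+\lambda_0))$ and $s=\kappa/(40R)$.

**Lemma 5.** *For $0\le\ell\le d$,*
$$\sum_{j=1}^{\ell}\binom\ell j\lambda^jh(j)^d\le e^{-2s(d-\ell)}+e^{-2sd}.$$

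*Proof.* We cover the values of $j$ by three ranges.

If $j\le R/p$, then $1-q^j\ge1-e^{-pj}\ge pj/(2R)$. So the $j$th term is at most $(\lambda_0d\,e^{-\kappa d/(2R)})^j$. These terms sum to at most $e^{-\kappa d/(4R)}$.

If $R/p<j\le\theta d/2$, then $(1+\lambda q^j)^d\le\exp(\lambda de^{-R})\le e^{\theta d/16}$. Also $\binom dj\lambda^jb^d=\mathbb P(\mathrm{Bin}(d,\theta)=j)$. By Chernoff's bound, these terms sum to at most $e^{\theta d/16}e^{-\theta d/8}\le e^{-\kappa d/16}$.

If $j>\theta d/2$, then $(1+\lambda q^j)^d\le\exp(\lambda_0de^{-\kappa d/2})\le1+e^{-\kappa d/4}$. By the binomial theorem, these terms sum to at most $b^{d-\ell}+e^{-\kappa d/4}$.

Finally, $b\le e^{-\kappa}\le e^{-2s}$. The three error terms total at most $3e^{-\kappa d/(16R)}\le e^{-2sd}$. ∎

**Lemma 6.** *For every $P\subseteq\mathcal E$,*
$$\sum_{A\subseteq P}\bar w(A)\exp\Big(\frac sd\,e(G,\mathcal E\setminus P)-\frac s{2d}\,e(\mathcal O\setminus G,P)-\frac g{d^2}\Big)\le1 .$$

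*Proof.* For $u\in\mathcal O$, let $P_u=N(u)\cap P$ and $\ell=|P_u|$. Define $\tau_u\ge0$ by
$$\tau_u(\emptyset)^d=e^{-s\ell/2},\qquad \tau_u(B)^d=h(|B|)^d\,e^{s(d-\ell)-1/d}\quad(B\ne\emptyset).$$
By (4), the summand equals $\lambda^{|A|}\prod_u\tau_u(A\cap P_u)$. By Finner's inequality, it suffices to show that
$$\zeta_u:=\sum_{B\subseteq P_u}\lambda^{|B|}\tau_u(B)^d\le1 .$$

If $\ell=0$, then $\zeta_u=1$. Otherwise Lemma 5 gives
$$\zeta_u\le e^{-s\ell/2}+e^{-1/d-s(d-\ell)}+e^{-sd}.$$
Each of the first two terms is at most $e^{-1/d}$, and one of them is at most $e^{-sd/4}$. So $\zeta_u\le e^{-1/d}+2e^{-sd/4}\le1$. ∎

The next proposition is the key estimate. Its proof assigns to each $A$ a container $P\supseteq A$ that is cheap to describe.

**Proposition 7.** *For every $v_0\in\mathcal E$,*
$$\sum_{\gamma\ni v_0}\bar w(\gamma)\,e^{st(\gamma)/8}\le1.\tag{5}$$
*Moreover,*
$$\sum_{A\subseteq\mathcal E}\bar w(A)\,e^{st(A)/4}\le\exp\Big(\frac{146\,n\log d}{d^2}\Big).\tag{6}$$

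*Proof.* **Step 1: two covering codes.** Each cube $Q_m$ has a dominating set of size at most $2^{m+1}/(m+1)$. To see this, choose $r$ with $2^r\le m+1<2^{r+1}$ and require the first $2^r-1$ coordinates to form a Hamming codeword.

Take such a set in $Q_{d-1}$ and append a bit that makes each word odd. This gives $D_1\subseteq\mathcal O$ with $|D_1|\le2n/d$. Every even vertex is within distance 2 of $D_1$, so by parity it has a neighbour in $D_1$.

Next split the first $d-1$ coordinates into two nearly equal blocks. Take the product of dominating sets for the blocks, and again append a bit that makes each word odd. This gives $D_2\subseteq\mathcal O$ with $|D_2|\le16n/d^2$. Every odd vertex is within distance 3 of $D_2$, so by parity it is within distance 2.

Fix maps $\pi_1:\mathcal E\to D_1$ and $\pi_2:D_1\to D_2$ with $\pi_1(v)\in N(v)$ and $\operatorname{dist}(u,\pi_2(u))\le2$. Now transport $(D_1,D_2,\pi_1,\pi_2)$ by a uniformly random side-preserving automorphism $\alpha$ of $Q_d$, keeping the same notation. Write $\mathbb E_\alpha$ for expectation over $\alpha$.

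**Step 2: containers.** Given $A$, define
$$X_1=\{u\in D_1:1_G(u)\ne1_G(\pi_2(u))\},\qquad X_2=G\cap D_2,\qquad P=\{v\in\mathcal E:\pi_1(v)\in G\}.$$
Then $A\subseteq P$. For fixed $\alpha$, the pair $(X_1,X_2)$ determines $G\cap D_1$, and hence determines $P$. Put
$$\Gamma(A)=\frac sd\,e(G,\mathcal E\setminus P)-\frac s{2d}\,e(\mathcal O\setminus G,P)-\frac g{d^2}-9(|X_1|+|X_2|)\log d .$$
Group the sets $A$ by $(X_1,X_2)$ and apply Lemma 6. For every $\alpha$ and every family $\mathcal A$ of subsets of $\mathcal E$, this gives
$$\sum_{A\in\mathcal A}\bar w(A)e^{\Gamma(A)}\le\sum_{(X_1,X_2)}d^{-9(|X_1|+|X_2|)},\tag{7}$$
where the right side runs over the pairs that arise from $\mathcal A$.

For any $\mathcal A$, the right side is at most $(1+d^{-9})^{2n}\le e^{n/d^2}$.

Now let $\mathcal A$ be the family of polymers containing $v_0$, and put $X=X_1\cup X_2\subseteq\mathcal O$. For $v\in A$ we have $\pi_1(v)\in G$, so either $\pi_1(v)\in X_1$ or $\pi_2(\pi_1(v))\in X_2$. Thus every vertex of $A$ is within distance 3 of $X$. Conversely, every vertex of $X$ is within distance 2 of $G$, and so within distance 3 of $A$.

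Since $A$ is 2-linked, $X$ is nonempty and $X\cup\{v_0\}$ is connected in the graph joining vertices at distance at most 8. This graph has degree at most $d^8$. Each $X$ comes from at most $3^{|X|}$ pairs. So in this case the right side of (7) is at most $\sum_{j\ge1}(3e/d)^j\le1$.

**Step 3: averaging.** Fix $A$. By symmetry $\pi_1(v)$ is uniform on $N(v)$, so $v\in P$ with probability $d_G(v)/d$. Therefore
$$\mathbb E_\alpha\,e(G,\mathcal E\setminus P)=\mathbb E_\alpha\,e(\mathcal O\setminus G,P)=dt .$$
Also $\mathbb E_\alpha|X_2|\le16g/d^2$.

There are $n\binom d2$ ordered pairs of odd vertices at distance 2, and the side-preserving automorphisms act transitively on them. Each pair has two common neighbours, so exactly $d^2t$ of these pairs have precisely one member in $G$. Hence
$$\mathbb E_\alpha|X_1|\le\frac{2n}d\cdot\frac{d^2t}{n\binom d2}\le\frac{8t}d .$$
Combining these estimates,
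$$\mathbb E_\alpha\Gamma(A)\ge\frac{st}2-\frac{72\,t\log d}d-\frac{145\,g\log d}{d^2}\ge\frac{st}4-\frac{145\,g\log d}{d^2}.$$
For a polymer we have $g\le dt$ by Lemma 4(i), so the last expression is at least $st/8$.

Now average (7) over $\alpha$ and use $\mathbb E_\alpha e^{\Gamma}\ge e^{\mathbb E_\alpha\Gamma}$. The family of polymers containing $v_0$ gives (5). The family of all sets, with $g\le n$, gives (6). ∎

Small sets need a sharper estimate. Let $j_0=\lceil\sqrt{\log d}/\kappa\rceil$. For large $d$ we have $(K+1)/\kappa\le j_0\le d/2$. By (3),
$$a^m\ge e^{-(2+\lambda_0)(K+1)d}\qquad\text{for }1\le m\le(K+1)/\kappa.\tag{8}$$

**Lemma 8.** *(i) If $|A|=j\le j_0$ and $i\in\{1,2\}$, then $\mathbb E\,w(A)^i\le(da_i)^j$.*

*(ii) If $v\in\mathcal E$ and $1\le m\le(K+1)/\kappa$, then $\sum_{\gamma\ni v,\ |\gamma|\ge m}\bar w(\gamma)\le(d^4a)^m$.*

*Proof.* (i) Write $w(A)^i=\lambda^{ij}\prod_{u\in\mathcal O}b^{\,i1[u\in N_p(A)]}$. The factors in the product are independent and at most 1. At least $jd-2j^2$ vertices $u$ have $d_A(u)=1$. For each of them the factor has mean $q+pb^i$, and
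$$q+pb^i\ge(1-\kappa)^2\ge e^{-2(1+\lambda_0)\kappa}.$$
Thus $\mathbb E\,w(A)^i\le\big(a_ie^{4(1+\lambda_0)\kappa j}\big)^j$. This is at most $(da_i)^j$, because $\kappa j\le\sqrt{\log d}+1$.

(ii) By (i) and the count of connected sets, the sizes from $m$ to $j_0$ contribute at most $\sum_{j\ge m}(ed^3a)^j\le2(ed^3a)^m$. Larger polymers have $t\ge j_0d/4$ by Lemma 4(ii). By (5) and (8), they contribute at most $e^{-sj_0d/32}\le e^{-cd\sqrt{\log d}}\le a^m$. ∎

## 4. Reduction to two phases

Let $L=n/d^3$. Call $A\subseteq\mathcal E$ *admissible* if all its 2-linked components are polymers. This holds if $|N(A)|\le n/2$, and in particular if $|A|\le dL$. Define
$$Y_{\mathcal E}=\sum_{A\subseteq\mathcal E,\ |A|\le L}w(A),\qquad \varepsilon_{\mathcal E}=\sum_{\substack{A\subseteq\mathcal E\text{ admissible}\\|A|>L}}w(A),$$
and define $Y_{\mathcal O}$ and $\varepsilon_{\mathcal O}$ in the same way.

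**Lemma 9.** *We have $\mathbb E\,\varepsilon_{\mathcal E}\le e^{-n/d^6}$ and $\mathbb E\,|b^nZ-Y_{\mathcal E}-Y_{\mathcal O}|\le5e^{-n/d^6}$.*

*Proof.* By Lemma 4, a polymer has $t\ge g/d\ge|\gamma|/d$ and $t\ge d/4$. Hence $st/8\ge|\gamma|/d^2+sd/64$. Summing (5) over $v_0$ gives
$$\sum_\gamma\bar w(\gamma)e^{|\gamma|/d^2}\le ne^{-sd/64}\le n/d^6 .$$
By (W1),
$$\mathbb E\,\varepsilon_{\mathcal E}\le e^{-L/d^2}\prod_\gamma\big(1+\bar w(\gamma)e^{|\gamma|/d^2}\big)\le e^{-n/d^5+n/d^6}\le e^{-n/d^6}.$$

For the second bound, give an independent set $A\cup B$, with $A\subseteq\mathcal E$ and $B\subseteq\mathcal O$, the weight $b^n\lambda^{|A|+|B|}$. The independent sets with even part $A$ have total weight $w(A)$. So $b^nZ-Y_{\mathcal E}-Y_{\mathcal O}$ is the weight of the sets with $|A|,|B|>L$, minus the weight of those with $|A|,|B|\le L$.

The latter weight is at most $e^{-\theta n}(e\lambda_0d^3)^{2L}\le e^{-n/d^2}$. Among the former sets, those with $|N(A)|\le n/2$ or $|N(B)|\le n/2$ have weight at most $\varepsilon_{\mathcal E}+\varepsilon_{\mathcal O}$.

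It remains to treat pairs with $|N(A)|,|N(B)|>n/2$. We claim that each such pair satisfies
$$t(A)\ge\frac n{20d}\qquad\text{or}\qquad e(A,B)\ge\frac n{20d}.\tag{9}$$
Suppose both fail. Lemma 4(i) gives $n-g\le dt<n/20$. Every $v\in N(B)$ is of one of three kinds.

- It has a neighbour in $B\cap G$. There are at most $d\,e(A,B)<n/20$ such vertices.
- It has $d_G(v)=0$. By regularity there are at most $n-g<n/20$ such vertices.
- It has $0<d_G(v)<d$. Each such vertex contributes at least $1/(2d)$ to $t$, so there are fewer than $n/10$.

Thus $|N(B)|<n/5$, a contradiction. This proves (9).

The expected weight of a pair $(A,B)$ is $b^n\lambda^{|A|+|B|}q^{e(A,B)}$, and its sum over $B$ is $\bar w(A)$. By (6), the first case of (9) has expected weight at most
$$\exp\Big(\frac{146n\log d}{d^2}-\frac{sn}{80d}\Big)\le e^{-n/d^2}.$$
In the second case, use $q\le(1-p/2)e^{-p/2}$. Then apply (6) with $p/2$ in place of $p$, which is allowed after doubling $C_0$. The expected weight is at most
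$$\exp\Big(\frac{146n\log d}{d^2}-\frac{pn}{40d}\Big)\le e^{-n/d^2}.$$
Adding the five contributions completes the proof. ∎

## 5. An expansion with an exact remainder

The next two lemmas are deterministic. Let $f$ be any weight on subsets of $\mathcal E$ satisfying (W1) and (W2). For $S\subseteq V\subseteq\mathcal E$, put
$$F(V)=\log\sum_{A\subseteq V\text{ admissible}}f(A),\qquad 
\varepsilon(V)=\sum_{\substack{A\subseteq V\text{ admissible}\\|A|>L}}f(A),\qquad 
H(S,V)=\sum_{\gamma:\ S\subseteq\gamma\subseteq V}f(\gamma).$$
For disjoint $S$ and $T$, put
$$\Delta_SF(T)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}F(T\cup U),\qquad \widehat F(S)=\Delta_SF(\emptyset).$$
If $f=w$ and $|S|\le d$, then $\widehat F(S)=\psi(S)$, because all subsets of $S$ are admissible.

**Lemma 10.** *There are sets $T_S\subseteq\mathcal E\setminus S$, not depending on $f$, such that*
$$F(\mathcal E)=\sum_{\substack{S\text{ 2-linked}\\|S|\le k}}\widehat F(S)+\sum_{\substack{S\text{ 2-linked}\\|S|=k+1}}\Delta_SF(T_S).$$

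*Proof.* Möbius inversion gives
$$F(V)=\sum_{S'\subseteq V}\widehat F(S'),\qquad \Delta_SF(T)=\sum_{S\subseteq S'\subseteq S\cup T}\widehat F(S').\tag{10}$$
We have $\widehat F(\emptyset)=0$. Suppose $S'$ splits into nonempty parts $S_1,S_2$ at distance greater than 2. By (W1), $F(U)=F(U\cap S_1)+F(U\cap S_2)$ for all $U\subseteq S'$, and so $\widehat F(S')=0$. Hence only 2-linked sets contribute to (10).

Fix a total order on $\mathcal E$. List each 2-linked set as follows. Its least vertex is $v_1$. Then $v_{i+1}$ is its least unlisted vertex at distance 2 from one of $v_1,\dots,v_i$. Every initial segment of such a list is 2-linked, and is the list of its own vertex set.

Let $S$ be 2-linked with list $v_1,\dots,v_{k+1}$. Call $y\in\mathcal E\setminus S$ *forbidden* if either of the following holds:

- $y<v_1$;
- for some $i\le k$, we have $y<v_{i+1}$ and $y$ is at distance 2 from one of $v_1,\dots,v_i$.

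Let $T_S$ consist of the remaining vertices of $\mathcal E\setminus S$. By induction along the list, the first $k+1$ vertices of a 2-linked set $S'$ form $S$ if and only if $S\subseteq S'\subseteq S\cup T_S$. Now group the 2-linked sets of size greater than $k$ by their first $k+1$ vertices, and apply (10). ∎

**Lemma 11.** *Let $S$ be 2-linked with $m=|S|\le d$. Let $T\subseteq\mathcal E\setminus S$ and $V=S\cup T$. Then*
$$|\Delta_SF(T)|\le m^m\big(H(S,V)+3\varepsilon(V)\big).$$
*In particular, taking $T=\emptyset$,*
$$|\widehat F(S)|\le m^mf(S).\tag{11}$$

*Proof.* For $z\in[0,1]^V$, write $z^A=\prod_{v\in A}z_v$ and $\partial_U=\prod_{v\in U}\partial/\partial z_v$. Let
$$Y(z)=\sum_{A\subseteq V,\ |A|\le L}f(A)z^A\ \ge1 .$$
For $U\subseteq V$ we have $0\le F(U)-\log Y(1_U)\le\varepsilon(V)$. So $\Delta_SF(T)$ differs by at most $2^m\varepsilon(V)$ from
$$\int_{[0,1]^S}\partial_S\log Y(z)\,dz_S,\qquad\text{where }z_v=1\text{ for }v\in T .$$
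By the chain rule,
$$\partial_S\log Y=\sum_{\{S_1,\dots,S_r\}}(-1)^{r-1}(r-1)!\prod_{i=1}^r\frac{\partial_{S_i}Y}{Y},$$
where the sum is over partitions of $S$. The sum of the numbers $(r-1)!$ is at most the number of ordered partitions of $S$, which is at most $m^m$. Since $2^m\le2m^m$, it suffices to prove, for every partition and every $z\in(0,1]^V$, that
$$\prod_{i=1}^r\frac{\partial_{S_i}Y}{Y}\le H(S,V)+\varepsilon(V).\tag{12}$$

The weight $\nu(A)=f(A)z^A$ satisfies (W2). Let
$$\mathcal F(U,j)=\{A:U\subseteq A\subseteq V,\ |A|\le jL\},$$
so that $\nu(\mathcal F(U,1))=z^U\partial_UY$. The union of a member of $\mathcal F(U,j)$ and a member of $\mathcal F(U',1)$ lies in $\mathcal F(U\cup U',j+1)$. Their intersection lies in $\mathcal F(\emptyset,1)$. The four functions theorem therefore gives
$$\nu(\mathcal F(U,j))\,\nu(\mathcal F(U',1))\le\nu(\mathcal F(U\cup U',j+1))\,Y .$$
Apply this $r-1$ times. Since sets of size at most $rL\le dL$ are admissible, we get
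$$z^S\prod_{i=1}^r\partial_{S_i}Y\le\nu(\mathcal F(S,r))\,Y^{r-1}\le z^S\big(\partial_SY+\varepsilon(V)\big)Y^{r-1}.\tag{13}$$

Each set $A$ contributing to $\partial_SY$ has a component $\gamma\supseteq S$, and this component is a polymer. By (W1),
$$f(A)z^{A\setminus S}\le f(\gamma)\,f(A\setminus\gamma)z^{A\setminus\gamma}.$$
Summing over $A$ gives $\partial_SY\le H(S,V)\,Y$. Dividing (13) by $z^SY^r$ and using $Y\ge1$ proves (12). ∎

**Proof of Theorem 1.** Let $m=k+1\le(K+1)/\kappa\le d$, and take $f=w$. We collect four bounds.

- There are at most $n(ed^2)^m$ 2-linked sets $S\subseteq\mathcal E$ of size $m$.
- For each of them, $\mathbb EH(S,\mathcal E)\le(d^4a)^m$ by Lemma 8(ii).
- By Lemma 9 and (8), $\mathbb E\,\varepsilon(\mathcal E)\le e^{-n/d^6}\le a^m$.
- We have $|F(\mathcal E)-\log Y_{\mathcal E}|\le\varepsilon(\mathcal E)$.

Both $H(S,V)$ and $\varepsilon(V)$ increase with $V$. So Lemmas 10 and 11 give
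$$\mathbb E\,|\log Y_{\mathcal E}-\Psi_k^{\mathcal E}|\le n(ed^3)^m\cdot4(d^4a)^m+a^m\le5n(ed^7a)^m .$$

The logarithm is 1-Lipschitz on $[1,\infty)$, and this interval contains both $b^nZ$ and $Y_{\mathcal E}+Y_{\mathcal O}$. Also, $\log(e^y+e^{y'})$ is 1-Lipschitz in each variable. Using Lemma 9 once more,
$$\mathbb E\,\big|\log(b^nZ)-\log(e^{\Psi_k^{\mathcal E}}+e^{\Psi_k^{\mathcal O}})\big|\le10n(ed^7a)^m+5a^m\le n(d^8a)^m .$$

For the second assertion, take $f=\bar w$. This replaces $H$, $\varepsilon$ and $Y_{\mathcal E}$ by their expectations, so the same bounds apply. By Lemma 9 and symmetry, $|b^n\mathbb EZ-2\mathbb EY_{\mathcal E}|\le5a^m$. The same calculation now finishes the proof. ∎

## 6. Fluctuations

Assume the hypotheses of Theorem 2. Write $\Psi^{\mathcal E}=\Psi^{\mathcal E}_{k_*}$, and note that $k_*\le5/\kappa$.

The variables $\phi_v$ on one side are independent. So $\Phi_{\mathcal E}=\sum_{v\in\mathcal E}\phi_v$ has mean $na$ and variance $\sigma^2$. Put $\Phi^*_{\mathcal E}=(\Phi_{\mathcal E}-na)/\sigma$, and define $\Phi_{\mathcal O}$ and $\Phi^*_{\mathcal O}$ in the same way.

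We have $a_2=a^2(1+x)^d$ and $x/(1+x)=pq\theta^2/(q+pb^2)\ge pq\theta^2$. Hence, for large $d$,
$$\sigma^2\ge na_2\frac{x}{1+x}\ge\frac{npq\,a_2}{d^2},\qquad \sigma^2\ge na^2dx\ge a^2(ndq)\kappa^2\ge\frac{a^2}{d^2}.\tag{14}$$

**Lemma 12.** $\operatorname{Var}(\Psi^{\mathcal E}-\Phi_{\mathcal E})=o(\sigma^2)$.

*Proof.* Consider an edge $uv$ with $v\in\mathcal E$. It affects $\psi(S)$ only if $v\in S$. Switching it changes each $w(S)$ by a factor of at most $1+\lambda$. Using $|\log(1+\phi_v)-\phi_v|\le\phi_v^2/2$ and (11), we obtain
$$|\nabla_{uv}(\Psi^{\mathcal E}-\Phi_{\mathcal E})|\le C\phi_v^2+C\sum_{\substack{S\ni v\text{ 2-linked}\\2\le|S|\le k_*}}d^{|S|}w(S).$$
By Lemma 8(i), the $L^2$ norm of the right side is at most
$$C\sqrt{a_4}+C\sum_{j\ge2}\big(ed^3\sqrt{da_2}\big)^j\le C\big(\sqrt{a_4}+d^7a_2\big).$$

Now $a_2\le\lambda_0a\le\lambda_0^2e^{-\kappa d}$. Also
$$\frac{a_4}{a_2}=\lambda^2\Big(1-\frac{pb^2(1-b^2)}{q+pb^2}\Big)^d\le\lambda_0^2(1-\kappa b^2)^d\le Ce^{-c\kappa d}.$$
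So the squared norm is $o(a_2/d^3)$. There are $nd$ edges, so the Efron–Stein inequality and (14) complete the proof. ∎

The Gaussian part of the next lemma follows the dependency-graph approach of [BGW1], with moments of order close to 2.

**Lemma 13.** *If $\limsup J<\log2$, then $(\Phi^*_{\mathcal E},\Phi^*_{\mathcal O})\Rightarrow(W_1,W_2)$. If $\lambda$ and $p<1$ are fixed and $J>\log2$, then both coordinates tend to $0$ in probability.*

*Proof.* Let $\eta_{uv}=b^{1[uv\text{ present}]}/(1-\kappa)-1$. These variables are independent and centred, with variance $x$, and
$$\phi_v=a\prod_{u\in N(v)}(1+\eta_{uv}).$$
Expand $\Phi_{\mathcal E}$ and $\Phi_{\mathcal O}$ into monomials in the $\eta_{uv}$. Distinct monomials are orthogonal. The nonconstant terms common to both expansions form $a\sum_{uv}\eta_{uv}$, which has variance $a^2ndx=\rho_d\sigma^2$. So the two sums have correlation $\rho_d$.

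If $\rho=1$, then $\Phi^*_{\mathcal E}$ and $\Phi^*_{\mathcal O}$ are both within $o(1)$ in $L^2$ of $(ndx)^{-1/2}\sum\eta_{uv}$. This is the standardised number of absent edges. It is asymptotically Gaussian because $ndpq\to\infty$.

Now suppose $\rho<1$; this includes the case of fixed $\lambda$ and $p<1$. Since $\rho_d\ge dx/(e^{dx}-1)$, the quantity $dx$ is bounded away from zero. Hence so is $\sigma^2/(na_2)=1-(1+x)^{-d}$.

Let $\Lambda(r)=\log(q+pb^r)$ and $\beta=\log(1+\lambda)$. Then $J=2\Lambda'(2)-\Lambda(2)$ and $0\le\Lambda''\le\beta^2/4$. For $r=2+\delta$ with $|\delta|\le1$, Taylor's theorem gives
$$\frac{na_r}{(na_2)^{r/2}}\le2\exp\Big(d\Big[\frac\delta2(J-\log2)+\frac{\delta^2\beta^2}8\Big]\Big).\tag{15}$$
Also $\mathbb E|\phi_v-a|^r\le2^ra_r$.

If $\limsup J<\log2$, choose a small fixed $\delta>0$, so that (15) is exponentially small in $d$. The graph $Q_d$ is a dependency graph for the $\phi_v$. For fixed $(y_1,y_2)\ne(0,0)$, the variance of $y_1\Phi^*_{\mathcal E}+y_2\Phi^*_{\mathcal O}$ tends to $y_1^2+2\rho y_1y_2+y_2^2>0$. The Chen–Shao bound for this sum is $O(d^{10})$ times (15), so it tends to zero. The Cramér–Wold theorem gives the first assertion.

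If the parameters are fixed and $J>\log2$, choose a small fixed $\delta<0$. Then (15) again tends to zero. The von Bahr–Esseen inequality gives $\mathbb E|\Phi^*_{\mathcal E}|^r\to0$, and likewise for $\mathcal O$. ∎

**Proof of Theorem 2.** By (2) and (14), the error in Theorem 1 with $k=k_*$ is $o(\sigma)$. By Lemma 12, $\Psi^{\mathcal E}=\mu+\sigma\Phi^*_{\mathcal E}+o_{\mathbb P}(\sigma)$, and likewise for $\mathcal O$. Therefore
$$\log\widehat Z=\log\frac{e^{\sigma\Phi^*_{\mathcal E}}+e^{\sigma\Phi^*_{\mathcal O}}}2+o_{\mathbb P}(\sigma).\tag{16}$$

We check that $\limsup J<\log2$ in cases (a) and (b). The function $J$ is continuous on $[0,\lambda_0]\times[0,1]$, so it suffices to consider a limit point of $(\lambda,p)$. We have $\sigma^2\le\lambda_0^2\,(2(q+pb^2))^d$, and $\sigma$ is bounded away from zero. So the limit point satisfies $q+pb^2\ge1/2$. If $\lambda p=0$ there, then $J=0$. Otherwise $J<-\log(q+pb^2)\le\log2$.

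Thus Lemma 13 applies in both cases. Part (a) follows from (16) and $\log\frac12(e^y+e^{y'})=\max(y,y')+O(1)$. Part (b) follows from (16) by continuity.

In case (d), $-\log(q+pb^2)\ge J>\log2$, so $\sigma\to0$. Whenever $\sigma\to0$, Taylor expansion of (16) gives
$$\frac{\widehat Z-1}{\sigma}=\frac{\Phi^*_{\mathcal E}+\Phi^*_{\mathcal O}}2+o_{\mathbb P}(1).$$
Lemma 13 now gives (c) and (d).

Finally, $J=\int_0^2r\Lambda''(r)\,dr\le\beta^2/2$. For $\lambda\le2$ this is at most $(\log3)^2/2<0.61<\log2$. ∎

**Remark (the centring).** By (11) and Lemma 8(i),
$$\mu=na-\tfrac12na_2+O(na_3+nd^8a^2).$$
For fixed $\lambda$ and $p<1$ with $\sigma\to0$, this equals $na+o(\sigma)$, and $na$ is the centring used in [BGW1]. For $\lambda=1$ and $p=2/3$ it equals $na-\frac14+o(1)$, which recovers the factor $e^{-1/4}$ found there.
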